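\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
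\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ko}{\mathring{\mathcal{K}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Tay}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of the BPHZ Theorem for\\ Variable Coefficient Singular SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broux, Singh and Steele \cite{BSS25} extended the convergence of BPHZ models
\cite{CH16,HS24,BH23} to variable coefficient kernels, with local renormalisation
functions and with Lipschitz dependence on the kernel. We give a short proof of
their theorem from the same translation invariant input. A Fourier series reduces
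the problem to kernels of the form $A(z-\bar z)a(\bar z)$. For these, Taylor's
formula shows that each component of the renormalised model is a finite linear
combination, with regular coefficients, of components of a translation invariant
BPHZ model. The reduction uses no infinite dimensional regularity structures, no
modelled distributions and no Kolmogorov criterion.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of regularity structures \cite{Hai14} solves subcritical singular SPDEs
such as
\[
  Lu = F(u,\nabla u) + G(u,\nabla u)\,\xi
\]
by writing the solution as a continuous function of a model, which is a family of
recentred and renormalised multilinear expressions in the noise $\xi$. When $L$ has
constant coefficients, the renormalised models are built in \cite{BHZ19} and their
effect on the equation is identified in \cite{BCCH21}. Their convergence as the
regularisation of $\xi$ is removed is the BPHZ theorem. It was proved under cumulant
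bounds in \cite{CH16} and, following \cite{LOTT24}, under a spectral gap inequality
in \cite{HS24,BH23}.

When the coefficients of $L$ vary, the renormalisation constants become functions.
One would like their value at a point to involve only a finite jet of the
coefficients at that point. Bailleul and Bruned \cite{BB21} supplied the algebraic
framework for such functions, based on the preparation maps of \cite{Bru18}, and
particular equations were treated in \cite{Sin25}. The general convergence theorem
is due to Broux, Singh and Steele \cite[Theorem~2.12]{BSS25}, and theirs is the only
proof we know of.

That proof is a reduction to the translation invariant theorem. Building on
\cite{GH19}, it constructs a regularity structure out of symmetrised tensor products
of Banach spaces, together with a BPHZ model and a Kolmogorov criterion on it. It
then returns to the usual structure through reconstruction and Schauder estimates
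for pointed modelled distributions, and identifies the outcome by means of a new
coproduct.

The purpose of this paper is to show that the reduction can be made with Taylor's
formula and Fourier series alone. We recover every assertion of
\cite[Theorem~2.12]{BSS25}, under each of the three sets of hypotheses on the noise,
and we use none of the results proved in that paper.

\subsection{Notations and Conventions}

We fix a scaling $\s\in[1,\infty)^d$ and set $|\s|=\sum_i\s_i$ and
$|z|_\s=\sum_i|z_i|^{1/\s_i}$. The closed balls for this distance are written
$B(x,\Lambda)$. For $k\in\N^d$ we set $|k|=\sum_ik_i$ and $|k|_\s=\sum_i\s_ik_i$, so
that $|k|\le|k|_\s\le|\s||k|$. The Taylor polynomial of $f$ at $x$ of scaled degree
less than $\alpha$ is
\[
  \Tay_x^\alpha f=\sum_{|k|_\s<\alpha}\frac{(\cdot-x)^k}{k!}\,\partial^kf(x).
\]
In the spaces $C^r$, derivatives are counted \emph{without} the scaling. These
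spaces carry the topology of locally uniform convergence, while $C^r_b$ is the Banach
space of functions whose derivatives up to order $r$ are bounded and continuous. We
write $\phi_x^\lambda(z)=\lambda^{-|\s|}\phi(\lambda^{-\s}(z-x))$. Given $N$, we
denote by $(\psi_k)_{|k|\le N}$ smooth functions supported in $B(0,1)$ such that
\begin{equation}\label{eq:dual}
  \int\psi_k(h)\,h^l\,dh=\delta_{kl},\qquad |k|,|l|\le N.
\end{equation}
Finally, $\fK$ is a compact subset of $\R^d$ and $\|\cdot\|_p$ is the norm of
$L^p(\Omega)$, with $1\le p<\infty$.

\section{Setting and Main Results}\label{s:setting}

We assume some familiarity with \cite{Hai14,BHZ19}. Fix a finite set of types
$\fL=\fL_+\sqcup\fL_-$, with degrees $|\fl|$ that are positive for kernel types
$\fl\in\fL_+$ and negative for noise types $\fl\in\fL_-$. Fix also a normal, complete
and subcritical rule $R$. Let $(\cT,\cG)$ be the corresponding reduced regularity
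structure, $|\tau|$ the degree of a tree, and $r_0\ge1$ the least integer such that
all trees satisfy $|\tau|>-r_0$.

Trees are built by products and integrations $\cI_\fl^j$ from the monomials $X^k$ and
the noises $\Xi_\fl^j$, where $j\in\N^d$ is the derivative decoration. Those of the
form $\Xi^j_\fl$ or $\cI^j_\fl\tau$ are \emph{planted}, and $D^k$ is the operation
that adds $k$ to $j$. The set $V(\tau)$ of \emph{nodes} consists of the root $o$ and
the upper ends of the kernel edges. It carries the polynomial decoration $\fn$. The
lower and upper ends of an edge $e$ are $e^-$ and $e^+$. As in \cite{BSS25}, we impose
the following condition.

\begin{assumption}\label{ass:reg}
If $\cI_\fl^j$ occurs in a tree of $\cT$, then $|j|_\s\le|\fl|$.
\end{assumption}

A \emph{subtree} $\sigma$ of $\tau$ is a connected subgraph whose lowest vertex is a
node. It inherits types and derivative decorations, and it is \emph{rooted} if it
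contains $o$. We write $\sigma^\fm$ for $\sigma$ with the polynomial decoration
$\fm:V(\sigma)\to\N^d$. Since $R$ is normal, every such \emph{decorated subtree}
belongs to $\cT$. Let $\partial\sigma$ be the set of edges $e\notin\sigma$ with
$e^-\in\sigma$, and let $\tau_e$ be the planted tree formed by $e$ and all that lies
above it. Extraction at the root \cite[Definition~4.2]{Bru18} is the map
\begin{equation}\label{eq:Delta}
  \Delta_r^-\tau=\sum_{\sigma\text{ rooted}}\ \sum_{\fm,\eta}\frac1{\eta!}\binom{\fn}{\fm}\,
  \mathfrak{p}_-\sigma^{\fm+\pi\eta}\otimes
  X^{\sum_{v\in V(\sigma)}(\fn-\fm)(v)}\prod_{e\in\partial\sigma}D^{\eta(e)}\tau_e .
\end{equation}
Here $\fm:V(\sigma)\to\N^d$, $\eta:\partial\sigma\to\N^d$ and
$\pi\eta(v)=\sum_{e^-=v}\eta(e)$, while $\mathfrak{p}_-$ projects onto the span of
$\mathbf 1$ and the trees of negative degree.

A set of trees $\cB$ is \emph{historic} if its span $\langle\cB\rangle$ is a sector
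and if $\cB$ is closed under taking factors, under $\cI_\fl^j\tau\mapsto\tau$, and
under passing to the trees in either leg of $\Delta_r^-$.

\begin{definition}\label{def:kernels}
For $\beta>0$, let $\cK_N^\beta$ be the Banach space of sequences $A=(A_n)_{n\ge0}$ of
$C^N$ functions, with $A_n$ supported in $B(0,2^{-n})$, such that
\[
  \|A\|_{\cK_N^\beta}=\sup_{n}\max_{|k|\le N}2^{-n(|\s|-\beta+|k|_\s)}\sup_h|\partial^kA_n(h)|<\infty .
\]
We also write $A$ for the integrable function $\sum_nA_n$. The closed subspace on
which $\int A_n(h)h^k\,dh=0$ for all $n$ and all $|k|\le N$ is denoted by
$\Ko_N^\beta$. A \emph{kernel assignment} of order $\cO$ is an element $K=(K_\fl)$ of
\[
  \cA^\cO=\bigoplus_{\fl\in\fL_+}C_b^\cO\big(\R^d;\cK_\cO^{|\fl|}\big).
\]
Each component $w\mapsto K_\fl^w$ acts by
$K_\fl u(z)=\int K_\fl^z(z-\bar z)u(\bar z)\,d\bar z$.
\end{definition}

The kernel assignments of order $\cO'$ in \cite{BSS25}, where derivatives are counted
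with the scaling, embed continuously into $\cA^\cO$ once $\cO'\ge|\s|(\cO+1)$. It is
therefore enough to work with $\cA^\cO$. We drop the index $\beta$ when it is the
degree of the type of the edge in question.

For a family $\Pi=(\Pi_x)_{x\in\R^d}$ of maps from trees to distributions, set
\[
  [\Pi]_{\tau;\fK,\Lambda}=\sup_{x\in\fK}\ \sup_{0<\lambda\le\Lambda}\ \sup_\phi\
  \lambda^{-|\tau|}\,|\Pi_x\tau(\phi_x^\lambda)| .
\]
The last supremum is over smooth $\phi$ supported in $B(0,1)$ with
$|\partial^k\phi|\le1$ for $|k|_\s\le r_0$. By approximation, it also bounds the action
on such $\phi$ that are only $C^{r_0}$. A finite set in place of $\tau$ indicates the
maximum over that set.

A \emph{model} $Z=(\Pi,\Gamma)$ on $\langle\cB\rangle$ has $\Gamma_{xy}\in\cG$,
satisfies $\Pi_x\Gamma_{xy}=\Pi_y$ and $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$ on
$\langle\cB\rangle$, and has $[\Pi]_{\cB;\fK,1}+\|\Gamma\|_{\cB;\fK}<\infty$ for all
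$\fK$. Here $\|\Gamma\|_{\cB;\fK}$ is the least $C$ such that the coefficient of
$\tau'$ in $\Gamma_{xy}\tau$ is bounded by $C|x-y|_\s^{|\tau|-|\tau'|}$ whenever
$x,y\in\fK$, $\tau\in\cB$ and $|\tau'|<|\tau|$. We set
\[
  \|Z;\bar Z\|_{\cB;\fK}=[\Pi-\bar\Pi]_{\cB;\fK,1}+\|\Gamma-\bar\Gamma\|_{\cB;\fK}.
\]
The model is \emph{admissible} for $K$ and a noise $\zeta=(\zeta_\fl)_{\fl\in\fL_-}$ if
$\Pi_x\mathbf 1=1$, $\Pi_x(X^k\tau)=(\cdot-x)^k\Pi_x\tau$ and
\begin{equation}\label{eq:planted}
  \Pi_x\Xi_\fl^j=\partial^j\zeta_\fl,\qquad
  \Pi_x\cI_\fl^j\tau=\big(1-\Tay_x^{|\cI_\fl^j\tau|}\big)\,\partial^jK_\fl\Pi_x\tau .
\end{equation}
The Taylor coefficients $\partial^k(K_\fl\Pi_x\tau)(x)$ appearing here have
$|k|_\s<|\tau|+|\fl|$ and are understood as sums over the dyadic pieces of $K_\fl$.
These sums converge when $\cO\ge|k|+r_0$, since Definition~\ref{def:kernels} then gives
\begin{equation}\label{eq:coeff}
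  \big|\partial^k(K_{\fl,n}\Pi_x\tau)(x)\big|\lesssim
  2^{-n(|\tau|+|\fl|-|k|_\s)}\,\|K\|_{\cA^\cO}\,[\Pi]_{\tau;\{x\},1}.
\end{equation}

\begin{definition}\label{def:counterterm}
A tree is \emph{divergent} if it has negative degree, is not planted, and has no
polynomial decoration at its root. A \emph{counterterm} is a linear functional $\ell$
with $\ell(\mathbf 1)=1$ that vanishes on all other trees except the divergent ones.
\end{definition}

Let $(\ell_y)_{y\in\R^d}$ be a continuous family of counterterms. Then
$P_y=(\ell_y\otimes\id)\Delta_r^-$ is a state-space dependent preparation map on any
historic sector. Indeed, by \eqref{eq:Delta} it fixes monomials and planted trees and
commutes with multiplication by $X^k$. The trees in $P_y\tau-\tau$ have higher degree
than $\tau$ and, by Assumption~\ref{ass:reg}, fewer noises. Lastly, $P_y$ commutes with
$\cG$ by \cite[Proposition~4.6]{Bru18}. The model associated to $P$, $K$ and a smooth
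noise $\zeta$ \cite{Bru18,BB21} is determined by \eqref{eq:planted} and
\begin{equation}\label{eq:prep}
  \Pi_x\tau(y)=(\Pi_x^\times P_y\tau)(y),\qquad
  \Pi_x^\times\Big(X^k\prod_i\tau_i\Big)=(\cdot-x)^k\prod_i\Pi_x\tau_i
  \quad\text{for planted }\tau_i .
\end{equation}
We check in Section~\ref{s:models} that this makes sense for kernels of finite order.

\subsection{Statement of Main Result}

Throughout, $\xi$ is a random noise such that $(\cT,\xi)$ satisfies the hypotheses of
at least one of \cite{CH16,HS24,BH23}. In particular, $\xi$ is stationary and centred
and has moments of all orders. For a mollifier $\rho$ and $\eps\in(0,1]$ we write
$\xi^\eps=\rho_0^\eps*\xi$.

\begin{theorem}[{\cite[Theorem~2.12]{BSS25}}]\label{thm:main}
Let $\cB$ be finite and historic and let Assumption~\ref{ass:reg} hold. There are
integers $\cO$ and $m$ and, for each $K\in\cA^\cO$ and each mollifier $\rho$,
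deterministic counterterms $\ell_y^\eps$ with the following properties. Let $Z^\eps$
be the model on $\langle\cB\rangle$ associated to
$P_y^\eps=(\ell_y^\eps\otimes\id)\Delta_r^-$, $K$ and $\xi^\eps$.
\begin{enumerate}
\item There is a random model $Z$, admissible for $K$ and $\xi$, such that
  $\E\|Z^\eps;Z\|_{\cB;\fK}^p\to0$ as $\eps\to0$ for all $p$ and $\fK$.
\item For all $p$ and $\fK$, the map $K\mapsto Z$ is Lipschitz on bounded subsets of
  $\cA^\cO$ for the pseudometric $\E^{1/p}\|Z;\bar Z\|^p_{\cB;\fK}$.
\item The model $Z$ does not depend on $\rho$.
\item The counterterm $\ell_y^\eps$ depends on $y$ only through
  $(\partial_y^kK^y)_{|k|<m}$.
\end{enumerate}
\end{theorem}

The counterterms are given by the explicit formula \eqref{eq:ell}. Our only
probabilistic input is the translation invariant theorem, in the following form.

\begin{theorem}[\cite{CH16,HS24,BH23}]\label{thm:input}
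Let $(\cT,\xi)$ be as above and let $\gamma>0$. There is an $N$ such that, for every
fixed choice of translation invariant kernels $A_\fl\in\Ko_N^{|\fl|}$, the BPHZ models
of $\xi^\eps$ on $\cT_{<\gamma}$ are bounded over $\eps\in(0,1]$ and converge as
$\eps\to0$. Both statements hold in $L^p(\Omega)$, for every $p$, in the model
seminorms over every $\fK$. The limit does not depend on $\rho$.
\end{theorem}

\begin{remark}\label{rem:input}
We read the three references in the same way as \cite[Section~8]{BSS25}, and two
points should be made explicit. First, the theorem is applied to the rule obtained
from $R$ by replacing each kernel type with finitely many copies of it. Trees for this
rule project to trees of $\cT$ with the same degrees and the same noises, so the
hypotheses continue to hold. Second, the kernels have large but finite order. The
statements in \cite{HS24,BH23} do not record how many derivatives of the kernels they
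use. That finitely many suffice is also part of the input of \cite{BSS25}, and we do
not reprove it.

In other respects we assume less than \cite{BSS25}. We ask for no uniformity in the
kernels, we use only kernels with vanishing moments, and we do not enlarge the rule by
lowering derivative decorations.
\end{remark}

\begin{remark}
We do not optimise $\cO$ or $m$, and we do not claim that our counterterms equal those
of \cite{BSS25}. If the jets of $K^y$ are functions of the jets at $y$ of a coefficient
field, then by the last item of Theorem~\ref{thm:main} so is $\ell_y^\eps$. That second
order parabolic operators admit such kernels is a separate result
\cite[Section~9]{BSS25}, which plays no part in Theorem~\ref{thm:main}.
\end{remark}

\subsection{Strategy of Proof}

If each edge of a tree $\tau$ is given its own kernel, then $\Pi_x\tau$ is multilinear
in the kernels. Expanding in a Fourier series, we may thus assume that each edge acts
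by $u\mapsto A*(au)$, up to a smoothing operator. Here $a$ is a regular function and
$A$ is translation invariant. By Taylor's formula,
\[
  A*(au)=\sum_{l}f_l\;A*\big((\cdot-x)^lu\big)+g ,
\]
where the sum is finite and $f_l$ and $g$ are as regular as we wish, even if $u$ is a
distribution. In other words, a regular function can be moved from the top of an edge
to its bottom. The only cost is additional polynomial decorations, which raise the
degree. Repeating this from the leaves to the root gives an exact identity
\begin{equation}\label{eq:key}
  \Pi_x\tau=\sum_if_i\,\hat\Pi_x\tau_i,\qquad|\tau_i|\ge|\tau|,
\end{equation}
in which $\hat\Pi$ is a translation invariant BPHZ model. Renormalisation does not
disturb this procedure. A counterterm is a differential operator of bounded order on a
diagonal, so it cannot distinguish a function from a long enough Taylor expansion of
it. The bounds on $\Pi$ are read off from \eqref{eq:key}. Since they hold for trees of
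every degree, they imply the bounds on $\Gamma$.

Several ingredients are borrowed. The plan of reducing to Theorem~\ref{thm:input}, and
the device of giving each edge its own type, come from \cite{BSS25}, which builds on
\cite{GH19}. Formula \eqref{eq:ell} is a variant of the counterterm of
\cite[Section~7.1]{BSS25}. Commuting a multiplier through a convolution by Taylor
expansion is the basic step of pseudodifferential calculus \cite{KN65}, and the Fourier
decomposition into products is in the style of \cite{CM78}. Viewing counterterms as
operators on a diagonal is classical, see for instance \cite{Hai18}. What is new here is
the identity \eqref{eq:key} for recentred and renormalised trees, and the observation
that it suffices.

\subsection{Article Structure}

Section~\ref{s:models} collects elementary facts about renormalised models, and
Section~\ref{s:kernels} decomposes the kernels. Section~\ref{s:root}, which is
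deterministic, proves \eqref{eq:key}. Theorem~\ref{thm:main} is deduced in
Section~\ref{s:proof}.

\section{Renormalised Models}\label{s:models}

\subsection{Counterterms as Differential Operators}\label{ss:diff}

When working with a fixed tree $\tau$, we allow each kernel edge $e$ to carry its own
operator $K_e$. We then regard distinct subtrees as different even if they are
isomorphic, and counterterms are defined on the decorated subtrees of $\tau$. Formulas
\eqref{eq:planted} and \eqref{eq:prep} keep their meaning.

Fix a base point $x$. For a rooted subtree $\sigma$ and a function $F$ of
$\mathbf z=(z_v)_{v\in V(\sigma)}$, set
\begin{equation}\label{eq:GL}
  G_\sigma^\tau(\mathbf z)=\prod_{v\in V(\sigma)}(z_v-x)^{\fn(v)}
  \prod_{e\in\partial\sigma}\Pi_x\tau_e(z_{e^-}),\qquad
  \cL_y^\sigma F=\sum_{\fk}\frac{\ell_y(\sigma^\fk)}{\fk!}\,\partial^\fk F(y,\dots,y).
\end{equation}
By Definition~\ref{def:counterterm} and the choice of $r_0$, \emph{the operator
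$\cL_y^\sigma$ has order less than $r_0$ and contains no derivative in the root variable
$z_o$}.

\begin{lemma}\label{lem:diff}
The identity \eqref{eq:prep} can be written as
\begin{equation}\label{eq:diff}
  \Pi_x\tau(y)=\sum_{\sigma\text{ rooted}}\cL_y^\sigma G_\sigma^\tau .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:planted} we have $\Pi_xD^k\tau_e=\partial^k\Pi_x\tau_e$. The Leibniz rule
therefore gives
\[
  \frac{\partial^\fk G_\sigma^\tau(y,\dots,y)}{\fk!}
  =\sum_{\fm+\pi\eta=\fk}\frac1{\eta!}\binom\fn\fm
  (y-x)^{\sum_{v\in V(\sigma)}(\fn-\fm)(v)}\prod_{e\in\partial\sigma}\Pi_xD^{\eta(e)}\tau_e(y).
\]
Multiply by $\ell_y(\sigma^\fk)$, sum over $\sigma$ and $\fk$, and compare with
\eqref{eq:Delta}.
\end{proof}

\begin{remark}\label{rem:soft}
Used in alternation, \eqref{eq:planted} and \eqref{eq:diff} define $\Pi_x\tau$ by
induction on the number of edges. Each step is a continuous multilinear operation that
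costs a bounded number of derivatives. Hence, given $\tau$ and $r$, there is an $N$ such
that $\Pi_x\tau$ is a well-defined $C^r$ function whenever the noise is smooth,
$y\mapsto\ell_y$ is $C^N$, and the $K_e$ act continuously on $C^0,\dots,C^N$. A kernel
$K\in C_b^N(\R^d;\cK_N^\beta)$ does act in this way, with bounds proportional to its norm.
Indeed, the $n$-th term of $Ku(z)=\sum_n\int K_n^z(h)u(z-h)\,dh$ is $O(2^{-\beta n})$ in
each of these spaces. The same is true with $K_n^{z-h}$ in place of $K_n^z$.
\end{remark}

\subsection{The Recentring Maps}

We now take one kernel per type and recall the construction of $\Gamma$, which needs no
regularity beyond that of Remark~\ref{rem:soft}. The elements of $\cG$ are the
multiplicative maps that fix the noises, translate $X$, and satisfy
\[
  \Gamma\cI_\fl^j\tau=\cI_\fl^j\Gamma\tau+(\partial^jQ_{\fl,\tau})(X)
\]
for freely chosen polynomials $Q_{\fl,\tau}$ of scaled degree less than $|\tau|+|\fl|$
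\cite[Section~2.2]{Bru18}. Define $\Gamma_{xy}$ inductively by $\Gamma_{xy}X=X+x-y$ and
\[
  Q_{\fl,\tau}(\cdot-x)=\Pi_y\cI_\fl^0\tau-\Pi_x\cI_\fl^0\Gamma_{xy}\tau ,
\]
where the right hand side is computed from \eqref{eq:planted}. If
$\Pi_x\Gamma_{xy}\tau=\Pi_y\tau$, then only Taylor polynomials remain on the right, so the
definition is legitimate. It gives $\Pi_x\Gamma_{xy}=\Pi_y$ on the trees $\cI^j_\fl\tau$.
On products, $\Pi_x^\times\Gamma_{xy}=\Pi_y^\times$ follows by multiplicativity, and then
$\Pi_x\Gamma_{xy}=\Pi_y$ follows because each $P_z$ commutes with $\cG$. This closes an
induction on the number of edges. The same induction shows that the identity
$\Pi_x\Gamma_{xy}=\Pi_y$ and the value of $\Gamma_{xy}X$ determine $\Gamma_{xy}$ on
$\langle\cB\rangle$. Hence $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$.

The next lemma is a version of the three-point argument of \cite{LOTT24}.

\begin{lemma}\label{lem:Gamma}
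Let $(\Pi,\Gamma)$ and $(\bar\Pi,\bar\Gamma)$ be constructed in this way, from possibly
different kernels, noises and counterterms. Let $\Lambda=2\operatorname{diam}\fK$ and
$M=1+[\Pi]_{\cB;\fK,\Lambda}+[\bar\Pi]_{\cB;\fK,\Lambda}$. Then, for a constant $C$
depending only on $\cT$ and $\cB$,
\[
  \|\Gamma\|_{\cB;\fK}\le CM^C,\qquad
  \|\Gamma-\bar\Gamma\|_{\cB;\fK}\le CM^C\,[\Pi-\bar\Pi]_{\cB;\fK,\Lambda}.
\]
\end{lemma}

\begin{proof}
We argue tree by tree. The bounds are clear for noises and monomials, and they pass to
products. Suppose that they hold for $\tau$, and let $\lambda=|x-y|_\s>0$. It remains to
bound the coefficients in
$\Gamma_{xy}\cI_\fl^j\tau-\cI_\fl^j\Gamma_{xy}\tau=\sum_kc_kX^k$. Applying $\Pi_x$ and
using \eqref{eq:dual} with $N$ large, we get
\[
  c_k\lambda^{|k|_\s}=\big(\Pi_y\cI_\fl^j\tau-\Pi_x\cI_\fl^j\Gamma_{xy}\tau\big)\big((\psi_k)_x^\lambda\big).
\]
The function $(\psi_k)_x^\lambda$ is also a bounded multiple of a test function centred at
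$y$ at scale $2\lambda$. By the induction hypothesis, the right hand side is thus at most
$CM^C\lambda^{|\cI_\fl^j\tau|}$, as required. Subtracting the same identity for
$(\bar\Pi,\bar\Gamma)$ gives the bound on $c_k-\bar c_k$.
\end{proof}

\subsection{Stochastic Estimates for the BPHZ Model}\label{ss:BPHZ}

Give each kernel edge a translation invariant kernel $A_e\in\Ko_N$, where $N\ge r_0$, and
take the noise $\xi^\eps$. For a counterterm $\hat\ell$ that does not depend on $y$, define
$\boldsymbol\Pi$ in the same way as $\Pi_0$ but without the Taylor subtraction in
\eqref{eq:planted}. If $\tau$ is divergent, then in the sum \eqref{eq:diff} for
$\boldsymbol\Pi\tau(0)$ the full subtree contributes $\hat\ell(\tau)$. The other terms
involve only trees with fewer edges. The conditions
\begin{equation}\label{eq:BPHZ}
  \E\,\boldsymbol\Pi\tau(0)=0\qquad\text{for all divergent }\tau
\end{equation}
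therefore determine a counterterm $\hat\ell^\eps(\tau;(A_e)_e)$. By induction it is linear
in the kernel of each edge of $\tau$. It is also bounded by $C_\eps\prod_e\|A_e\|_{L^1}$,
since the local $C^r$ norms of $\xi^\eps$ have all moments.

The identity in \eqref{eq:BPHZ} holds for the other trees of negative degree as well. This
is trivial if the root carries a monomial, and it holds for noises because $\xi$ is
centred. For $\cI_\fl^j\tau$, stationarity shows that $\E\,\boldsymbol\Pi\tau$ is a
polynomial of degree less than $r_0$, which the kernel annihilates. By
\cite[Section~4]{Bru18}, the preparation map $(\hat\ell^\eps\otimes\id)\Delta_r^-$ produces
the same model as the character $\hat\ell^\eps$ does in \cite{BHZ19}. The model
$(\hat\Pi^\eps,\hat\Gamma^\eps)$ that it produces is thus the BPHZ model of
\cite[Theorem~6.18]{BHZ19}.\footnote{Some references set $\cI_\fl^jX^k=0$. This makes no
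difference here. By induction, $\hat\ell^\eps$ and $\hat\Pi^\eps$ vanish on every tree
containing such a branch with $|k|\le N$.}

\begin{lemma}\label{lem:BPHZ}
For every tree $\tau$ there is an $N$ such that the following hold for all $p$, $\fK$ and
$\Lambda$.
\begin{enumerate}
\item For fixed $A_e\in\Ko_N$, we have
  $\|[\hat\Pi^\eps-\hat\Pi^\delta]_{\tau;\fK,\Lambda}\|_p\to0$ as $\eps,\delta\to0$, even if
  the two models are built from different mollifiers.
\item The quantity $\Phi(A)=\sup_\eps\|[\hat\Pi^\eps]_{\tau;\fK,\Lambda}\|_p$ is bounded over
  all $A=(A_e)_e$ with each $A_e$ in the unit ball of $\Ko_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:input} with a separate type for each kernel edge of $\tau$. This
gives the first claim and the finiteness of $\Phi(A)$ when $\Lambda\le1$. For larger
$\Lambda$, split the test function into boundedly many pieces at scale $1$. On a piece
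centred at $y$, use $\hat\Pi^\eps_x=\hat\Pi^\eps_y\hat\Gamma^\eps_{yx}$ and H\"older's
inequality.

The second claim is now the uniform boundedness principle. For each realisation,
$\hat\Pi_x^\eps\tau(\phi_x^\lambda)$ is continuous and multilinear in $A$. Hence $\Phi$ is
lower semicontinuous, by Fatou's lemma. By Baire's theorem, it is bounded by some $C$ on a
product of closed balls of radius $\theta>0$ centred at some $A^0$. If each $A_e$ has norm
at most $1$, write $\theta A_e=(A_e^0+\theta A_e)-A_e^0$ and expand. This gives
$\Phi(A)\le(2/\theta)^nC$, where $n$ is the number of kernel edges.
\end{proof}

\section{Decompositions of Kernels}\label{s:kernels}

Set $m_N=\lceil|\s|(N+1)\rceil$. If $A\in\cK_N^\beta$, $|k|=m_N$ and $|j|+|l|\le N$, then
\[
  \big|\partial^l\big(h^k\partial^jA_n(h)\big)\big|\lesssim
  2^{n(|\s|-\beta+|j+l|_\s-|k|_\s)}\|A\|_{\cK_N^\beta}\le2^{-n\beta}\|A\|_{\cK_N^\beta}.
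\]
Summing over $n$, we find that a monomial of high degree removes the singularity:
\begin{equation}\label{eq:smooth}
  \sum_n\big\|h^k\partial^jA_n\big\|_{C_b^{N-|j|}}\lesssim\|A\|_{\cK_N^\beta},\qquad|k|=m_N .
\end{equation}

We first use this to make the coefficients depend on the integration variable, so that the
derivative $\partial^j$ in \eqref{eq:planted} does not act on them.

\begin{definition}
Let $\cE_N^\beta$ be the Banach space of pairs $\bK=(\tilde K,S)$, where
$\tilde K\in C_b^N(\R^d;\Ko_N^\beta)$ and where $S\in C_b^N(\R^{2d})$ is supported in
$\{|z-\bar z|_\s\le1\}$. Such a pair acts by
\[
  \bK u(z)=\int\big(\tilde K^{\bar z}(z-\bar z)+S(z,\bar z)\big)u(\bar z)\,d\bar z .
\]
It is \emph{elementary of order $N$} if $\tilde K^w=a(w)A$, where $a\in C_b^N$,
$A\in\Ko_N^\beta$ and $S\in C_b^N$ all have norm at most $1$. In that case
$\bK u=A*(au)+Su$.
\end{definition}

\begin{lemma}\label{lem:right}
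Let $\cO=N+m_N$. There is a bounded linear map $K\mapsto\bK=(\tilde K,S)$ from
$C_b^\cO(\R^d;\cK_\cO^\beta)$ to $\cE_N^\beta$ such that $K$ and $\bK$ define the same
operator. Moreover, $\tilde K^w$ is a fixed bounded linear function of
$(\partial_w^kK^w)_{|k|<m_N}$.
\end{lemma}

\begin{proof}
With $h=z-\bar z$, Taylor's formula in the upper variable reads
\[
  K^z(h)=\sum_{|k|<m_N}\frac{h^k}{k!}(\partial_w^kK)^{\bar z}(h)
  +\sum_{|k|=m_N}\frac{m_N}{k!}\int_0^1(1-t)^{m_N-1}h^k(\partial_w^kK)^{\bar z+th}(h)\,dt .
\]
By \eqref{eq:smooth}, the second sum is a $C_b^N$ function of $(z,\bar z)$, and we put it
into $S$. Multiplication by $h^k$ is bounded on $\cK_N^\beta$. The first sum is therefore a
$C_b^N$ function of $\bar z$ with values in $\cK_N^\beta$.

It remains to remove moments, which we do as in \cite[Lemma~5.5]{Hai14}. For
$A\in\cK_N^\beta$, set
\[
  J_n=\sum_{|k|\le N}2^{n|k|_\s}\Big(\sum_{i\ge n}\int A_i(h)h^k\,dh\Big)(\psi_k)_0^{2^{-n}},
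  \qquad\mathring A_n=A_n-J_n+J_{n+1}.
\]
The bracket is $O(2^{-n(\beta+|k|_\s)})$. By \eqref{eq:dual}, $J_n$ has the same moments up
to order $N$ as $\sum_{i\ge n}A_i$. So $A\mapsto\mathring A$ is a bounded linear map into
$\Ko_N^\beta$, and $A=\mathring A+J_0$ with $J_0$ smooth and supported in $B(0,1)$. Apply
this to the first sum for each $\bar z$, and add the term $J_0$ to $S$.
\end{proof}

\begin{lemma}\label{lem:Fourier}
Let $U\subset\R^d$ be bounded and let $\bK\in\cE_{N+d+1}^\beta$. There are countably many
elementary pairs $\bK_q$ of order $N$ and numbers $c_q\ge0$ with
$\sum_qc_q\lesssim_U\|\bK\|_{\cE_{N+d+1}^\beta}$, such that $\sum_qc_q\bK_q$ has the same
second component as $\bK$ and, on $U$, the same first component.
\end{lemma}

\begin{proof}
Multiply $\tilde K$ by a smooth cut-off that equals $1$ on $U$, and extend the product
periodically from a large cube. By integration by parts, its Fourier coefficient of index
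$q\in\mathbb Z^d$ has norm $O((1+|q|)^{-N-d-1}\|\bK\|)$ in $\Ko_N^\beta$. The corresponding
sine and cosine have $C_b^N$ norm $O((1+|q|)^N)$. The products of these norms are summable.
Normalise each term of the Fourier series, and add the normalised term $(0,S)$.
\end{proof}

\section{Moving the Coefficients to the Root}\label{s:root}

This section is deterministic. Fix a tree $\tau$ with an elementary pair $(a_eA_e,S_e)$ on
each kernel edge. Let $\zeta$ be any smooth noise and let $\hat\ell$ be any counterterm that
does not depend on $y$. We write $\hat\Pi$, $\hat G$ and $\hat\cL$ for the objects of
Section~\ref{ss:diff} built from $\zeta$, $\hat\ell$ and the kernels $A_e$. We write $\Pi$,
$G$ and $\cL$ for those built from $\zeta$, the elementary pairs and the counterterms
\begin{equation}\label{eq:ell-elem}
  \ell_y(\sigma^\fm)=\sum_\fk\frac{\partial^\fk a_\sigma(y,\dots,y)}{\fk!}\,\hat\ell(\sigma^{\fm+\fk}),
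  \qquad a_\sigma(\mathbf z)=\prod_{e}a_e(z_{e^+}).
\end{equation}
The product is over the kernel edges of $\sigma$. By the Leibniz rule, this choice means
exactly that
\begin{equation}\label{eq:LL}
  \cL_y^\sigma F=\hat\cL_y^\sigma(a_\sigma F).
\end{equation}

\begin{example}
For the parabolic Anderson model in three dimensions, the tree $\Xi\,\cI(\Xi)$ has degree
just below $-1$, and
\[
  \ell_y(\Xi\,\cI(\Xi))=a(y)\,\hat\ell(\Xi\,\cI(\Xi))+\sum_i\partial_ia(y)\,\hat\ell(\Xi\,\cI(X_i\Xi)).
\]
\end{example}

To express continuity, we compare with a second choice $(\zeta',\hat\ell')$ for the same
kernels, and mark the resulting objects with a prime.

\begin{definition}
Let $\cF$ be a finite set of decorated subtrees of $\tau$. Let $f\in C^r$ depend on the
kernels, on $(\zeta,\hat\ell)$ and on $x$. We say that $f$ is \emph{controlled} by $\cF$ if
for every $\Lambda$ there are $C$ and $\Lambda'$, independent of all these data, such that
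\[
  \|f\|_{C^r(B(x,\Lambda))}\le CM^C,\qquad
  \|f-f'\|_{C^r(B(x,\Lambda))}\le CM^C\,[\hat\Pi-\hat\Pi']_{\cF;\{x\},\Lambda'},
\]
where $M=1+[\hat\Pi]_{\cF;\{x\},\Lambda'}+[\hat\Pi']_{\cF;\{x\},\Lambda'}$.
\end{definition}

Sums, products and derivatives of controlled functions are controlled, with the obvious
regularity.

\begin{prop}\label{prop:root}
For every $\tau$ and $r\ge r_0$ there are an integer $N$, a finite set $\cF$, and finitely
many decorated rooted subtrees $\tau_i\in\cF$ with $|\tau_i|\ge|\tau|$, such that the
following holds. For elementary pairs of order $N$ and every $x$, there are functions
$f_i\in C^r$, controlled by $\cF$, with
\begin{equation}\label{eq:root}
  \Pi_x\tau=\sum_if_i\,\hat\Pi_x\tau_i .
\end{equation}
\end{prop}

\begin{proof}
After translating $\zeta$, $a_e$ and $S_e$, we may take $x=0$, and we omit it from the
notation. By Remark~\ref{rem:soft}, we may assume that all the functions $G_\sigma^\tau$ are
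$C^{r_0}$. Write $F\equiv\bar F$ if $F$ and $\bar F$ have the same derivatives of order less
than $r_0$ at every point $(y,\dots,y)$. This relation is compatible with sums and products.
In place of \eqref{eq:root}, we prove that
\begin{equation}\label{eq:strong}
  a_\sigma G_\sigma^\tau\equiv\sum_if_i(z_o)\,\hat G_\sigma^{\tau_i}
  \qquad\text{for every rooted subtree $\sigma$ of $\tau$},
\end{equation}
with the convention that $\hat G_\sigma^{\tau_i}=0$ if $\sigma$ is not contained in $\tau_i$.

This is a stronger statement. Indeed, $\hat\cL_y^\sigma$ has order less than $r_0$ and does
not differentiate in $z_o$. Thus \eqref{eq:diff}, \eqref{eq:LL} and \eqref{eq:strong} give
\[
  \Pi\tau(y)=\sum_\sigma\hat\cL_y^\sigma(a_\sigma G_\sigma^\tau)
  =\sum_if_i(y)\sum_\sigma\hat\cL_y^\sigma\hat G_\sigma^{\tau_i}
  =\sum_if_i(y)\,\hat\Pi\tau_i(y).
\]
We prove \eqref{eq:strong} by induction on the construction of $\tau$, for all $r$ at once.
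For a monomial or a noise, take the single term $f_1=1$, $\tau_1=\tau$.

\medskip\noindent
\emph{Case of a product $\tau=\tau^1\tau^2$.}
A rooted subtree $\sigma$ is the union of rooted subtrees $\sigma^1$ of $\tau^1$ and
$\sigma^2$ of $\tau^2$. We have $a_\sigma=a_{\sigma^1}a_{\sigma^2}$ and
$G_\sigma^\tau=G_{\sigma^1}^{\tau^1}G_{\sigma^2}^{\tau^2}$, and likewise for $\hat G$.
Multiplying the relations \eqref{eq:strong} for the two factors gives the one for $\tau$,
with functions $f_i^1f_{i'}^2$ and trees $\tau_i^1\tau_{i'}^2$.

\medskip\noindent
\emph{Case of $\tau=\cI_\fl^j\bar\tau$.}
Let $(aA,S)$ be the pair on the trunk. We may increase $r$ so that $r\ge|\tau|$. Set
$N_1=2r+r_0+|j|$ and $\mu=m_{N_1}$. Apply the induction hypothesis to $\bar\tau$ with
regularity $N_1+\mu$, and call the resulting functions and trees $\bar f_i$ and
$\bar\tau_i$. Define
\[
  \tau_{il}=\cI_\fl^j(X^l\bar\tau_i),\qquad|l|<\mu ,
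\]
so that $|\tau_{il}|\ge|\tau|$. Add the trees $X^l\bar\tau_i$, $\tau_{il}$ and $X^k$,
$|k|\le r$, to $\cF$. Increase $N$ beyond $N_1+\mu$ and beyond all the numbers
$r_0+|j|+|\tau_{il}|$.

Expand $a\bar f_i$ around $z$ to order $\mu$, and sort the Taylor polynomial by powers of
$\bar z$. This gives
\begin{equation}\label{eq:Taylor}
  (a\bar f_i)(\bar z)=\sum_{|l|<\mu}f_{il}(z)\,\bar z^l+F_i(z,\bar z),\qquad
  F_i(z,\bar z)=\sum_{|k|=\mu}(z-\bar z)^kF_{ik}(z,\bar z),
\end{equation}
where $f_{il}$ and $F_{ik}$ belong to $C^{N_1}$ and depend linearly and continuously on
$a\bar f_i$. The expansion of $\tau$ will consist of the terms $(f_{il},\tau_{il})$ together
with some monomials.

Suppose first that $\sigma$ contains the trunk. Let $v$ be the upper end of the trunk, and
let $\bar\sigma$ be the part of $\sigma$ in $\bar\tau$. Monomials do not contribute to
\eqref{eq:strong} for such $\sigma$. Since $\mu\ge r_0$, we have $F_i(z_o,z_v)\equiv0$, and
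therefore
\[
  a_\sigma G_\sigma^\tau=a(z_v)\,a_{\bar\sigma}G_{\bar\sigma}^{\bar\tau}
  \equiv\sum_i(a\bar f_i)(z_v)\,\hat G_{\bar\sigma}^{\bar\tau_i}
  \equiv\sum_{i,l}f_{il}(z_o)\,z_v^l\,\hat G_{\bar\sigma}^{\bar\tau_i}
  =\sum_{i,l}f_{il}(z_o)\,\hat G_\sigma^{\tau_{il}} .
\]

The only other rooted subtree is $\sigma=\{o\}$. For this one, it suffices to find controlled
functions $g_k\in C^r$ such that
\begin{equation}\label{eq:goal}
  \Pi\tau(z)=\sum_{i,l}f_{il}(z)\,\hat\Pi\tau_{il}(z)+\sum_{|k|\le r,\ |k|_\s\ge|\tau|}g_k(z)\,z^k .
\end{equation}
By induction, $\Pi\bar\tau=\sum_i\bar f_i\,\hat\Pi\bar\tau_i$. We insert \eqref{eq:Taylor}
into the convolution with each $\partial^jA_n$ and sum over $n$. Since
$\bar z^l\,\hat\Pi\bar\tau_i(\bar z)=\hat\Pi(X^l\bar\tau_i)(\bar z)$, we obtain
\begin{equation}\label{eq:commute}
  \partial^j\big(A*(a\,\Pi\bar\tau)+S\,\Pi\bar\tau\big)
  =\sum_{i,l}f_{il}\;\partial^jA*\hat\Pi(X^l\bar\tau_i)
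  +\sum_i\int H_i(\cdot,\bar z)\,\hat\Pi\bar\tau_i(\bar z)\,d\bar z ,
\end{equation}
where
\[
  H_i(z,\bar z)=F_i(z,\bar z)\,\partial^jA(z-\bar z)+\partial_z^jS(z,\bar z)\,\bar f_i(\bar z).
\]

By \eqref{eq:smooth}, $H_i$ belongs to $C^{2r+r_0}$ and depends linearly and continuously on
$\bar f_i$, uniformly in the kernels. It is supported in $\{|z-\bar z|_\s\le1\}$. For
$|k|\le2r$ and $z\in B(0,\Lambda)$, the function $\partial_z^kH_i(z,\cdot)$ is thus a
$C^{r_0}$ test function supported in $B(0,\Lambda+1)$. So the last sum in \eqref{eq:commute}
is a controlled $C^{2r}$ function.

In the first sum, \eqref{eq:planted} gives
$\partial^jA*\hat\Pi(X^l\bar\tau_i)=\hat\Pi\tau_{il}+p_{il}$, where $p_{il}$ is a Taylor
polynomial. Its coefficients are linear in $\hat\Pi(X^l\bar\tau_i)$, and by \eqref{eq:coeff}
they are bounded by a multiple of $[\hat\Pi]_{X^l\bar\tau_i;\{0\},1}$. Hence
\eqref{eq:commute} equals
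\[
  \sum_{i,l}f_{il}\,\hat\Pi\tau_{il}+g
\]
for a controlled function $g\in C^{2r}$.

To obtain $\Pi\tau$, we apply $1-\Tay_0^{|\tau|}$ to this expression. By \eqref{eq:planted},
$\partial^k\hat\Pi\tau_{il}(0)=0$ whenever $|k|_\s<|\tau_{il}|$. Since
$|\tau_{il}|\ge|\tau|$, the Leibniz rule shows that
$\Tay_0^{|\tau|}(f_{il}\,\hat\Pi\tau_{il})=0$. Finally, since $r\ge|\tau|$, Taylor's formula
gives
\[
  (1-\Tay_0^{|\tau|})g(z)=\sum_{|k|<r,\ |k|_\s\ge|\tau|}\frac{\partial^kg(0)}{k!}\,z^k
  +\sum_{|k|=r}z^k\,\frac r{k!}\int_0^1(1-t)^{r-1}\partial^kg(tz)\,dt .
\]
The coefficient of each $z^k$ is a controlled $C^r$ function, which proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:root}
For every $\tau$ there are $N$ and a finite set $\cF$ with the following property. For every
$\Lambda$ there are $C$ and $\Lambda'$ such that, for all elementary pairs of order $N$ and
all $\fK$,
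\[
  [\Pi]_{\tau;\fK,\Lambda}\le CM^C,\qquad
  [\Pi-\Pi']_{\tau;\fK,\Lambda}\le CM^C\,[\hat\Pi-\hat\Pi']_{\cF;\fK,\Lambda'},
\]
where $M=1+[\hat\Pi]_{\cF;\fK,\Lambda'}+[\hat\Pi']_{\cF;\fK,\Lambda'}$.
\end{corollary}

\begin{proof}
Take $r=r_0$ and test \eqref{eq:root} against $\phi_x^\lambda$. The function
$f_i\phi_x^\lambda$ is a test function at the same point and scale, up to a factor of order
$\|f_i\|_{C^{r_0}(B(x,\Lambda))}$. Moreover, $\lambda^{|\tau_i|}\lesssim\lambda^{|\tau|}$ for
$\lambda\le\Lambda$. For the difference, apply this to the two terms of
$(f_i-f_i')\,\hat\Pi_x\tau_i+f_i'\,(\hat\Pi_x-\hat\Pi_x')\tau_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- Convergence of Renormalised Models}\label{s:proof}

\begin{proof}
Choose $N$ so that Corollary~\ref{cor:root} applies to every $\tau\in\cB$. This fixes finitely
many finite sets $\cF$. Increase $N$ so that Lemma~\ref{lem:BPHZ} applies to all their
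elements, and so that $N-r_0$ derivatives suffice on $\cB$ in Remark~\ref{rem:soft} and in
\eqref{eq:coeff}. Set
\[
  \bar N=N+d+1,\qquad\cO=\bar N+m_{\bar N},\qquad m=m_{\bar N}+r_0 .
\]

\medskip\noindent
\emph{The counterterms.}
Fix $\tau\in\cB$, and put a pair $\bK_e=(\tilde K_e,S_e)\in\cE_N$ on each kernel edge. With
$\hat\ell^\eps$ as in Section~\ref{ss:BPHZ}, define
\begin{equation}\label{eq:ell}
  \ell_y^\eps(\sigma^\fm)=\sum_{\fk}\frac1{\fk!}\,
  \hat\ell^\eps\Big(\sigma^{\fm+\fk};\big(\partial_y^{\fk(e^+)}\tilde K_e^y\big)_e\Big).
\end{equation}
The sum is over the maps $\fk:V(\sigma)\to\N^d$ that vanish at the root of $\sigma$. Only
those of total length less than $r_0$ contribute. If $\sigma^{\fm+\fk}$ is divergent, then so
is $\sigma^\fm$. Thus $\ell_y^\eps$ is a counterterm, and it is $C^{N-r_0}$ in $y$. For
elementary pairs, \eqref{eq:ell} reduces to \eqref{eq:ell-elem} with
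$\hat\ell=\hat\ell^\eps(\,\cdot\,;(A_e)_e)$.

Let $\Pi^\eps$ be built from $(\bK_e)_e$, $\ell^\eps$ and $\xi^\eps$. In each term of
\eqref{eq:diff}, a given kernel edge lies either in $\sigma$ or in exactly one of the
$\tau_e$. By induction and Remark~\ref{rem:soft}, the map $(\bK_e)_e\mapsto\Pi_x^\eps\tau$ is
therefore multilinear and continuous from $\prod_e\cE_N$ to $C^0$, for each $\eps$, each $x$
and each realisation of the noise.

\medskip\noindent
\emph{The estimates on $\Pi^\eps$.}
Now let $\bK_e\in\cE_{\bar N}$, and fix $p$, $\fK$ and $\Lambda$. All kernels have range at
most $1$. For $x\in\fK$, the restriction of $\Pi_x^\eps\tau$ to $B(x,\Lambda)$ therefore
involves $\tilde K_e^w$ only for $w$ in a fixed bounded open set $U$. Apply
Lemma~\ref{lem:Fourier} on each edge. By multilinearity and continuity,
\[
  \Pi_x^\eps\tau=\sum_{\mathbf q}c_{\mathbf q}\,\Pi_x^{\eps,\mathbf q}\tau
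  \quad\text{uniformly on }B(x,\Lambda),\qquad
  \sum_{\mathbf q}c_{\mathbf q}\lesssim\prod_e\|\bK_e\|_{\cE_{\bar N}} .
\]
Here $\mathbf q=(q_e)_e$, and $\Pi^{\eps,\mathbf q}$ is built from elementary pairs of order
$N$. Neither these pairs nor the numbers $c_{\mathbf q}\ge0$ depend on $\eps$, $\rho$, $x$ or
the noise.

We apply Corollary~\ref{cor:root} with $(\zeta,\hat\ell)=(\xi^\eps,\hat\ell^\eps)$ and
$(\zeta',\hat\ell')=(\xi^\delta,\hat\ell^\delta)$, followed by H\"older's inequality and
Lemma~\ref{lem:BPHZ}. This shows that $\|[\Pi^{\eps,\mathbf q}]_{\tau;\fK,\Lambda}\|_p$ is
bounded uniformly in $\eps$ and $\mathbf q$. It also shows that
$\|[\Pi^{\eps,\mathbf q}-\Pi^{\delta,\mathbf q}]_{\tau;\fK,\Lambda}\|_p\to0$ for each
$\mathbf q$. By the triangle inequality and dominated convergence in $\mathbf q$,
\begin{equation}\label{eq:final}
  \sup_\eps\big\|[\Pi^\eps]_{\tau;\fK,\Lambda}\big\|_p\lesssim\prod_e\|\bK_e\|_{\cE_{\bar N}},
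  \qquad
  \lim_{\eps,\delta\to0}\big\|[\Pi^\eps-\Pi^\delta]_{\tau;\fK,\Lambda}\big\|_p=0 .
\end{equation}
The second statement holds even if $\Pi^\eps$ and $\Pi^\delta$ use different mollifiers.

\medskip\noindent
\emph{Conclusion.}
Given $K\in\cA^\cO$, put on every edge of type $\fl$ the pair $\bK_\fl\in\cE_{\bar N}$ that
Lemma~\ref{lem:right} associates to $K_\fl$. Then \eqref{eq:ell} depends only on the
isomorphism class of $\sigma^\fm$, and so defines counterterms on $\langle\cB\rangle$. Since
$\bK_\fl$ and $K_\fl$ are the same operator, $\Pi^\eps$ is the first component of the model
$Z^\eps$ in the theorem. Formula \eqref{eq:ell} involves only $\partial_y^k\tilde K^y$ with
$|k|<r_0$. By Lemma~\ref{lem:right}, it thus involves only $\partial_y^kK^y$ with $|k|<m$.
This proves the fourth claim.

By \eqref{eq:final}, Lemma~\ref{lem:Gamma} and H\"older's inequality, the seminorms of
$Z^\eps$ have moments that are bounded in $\eps$, and
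$\E\|Z^\eps;Z^\delta\|_{\cB;\fK}^p\to0$ for all $p$ and $\fK$. Along a subsequence, $Z^\eps$
is then almost surely Cauchy over every compact set, and we call its limit $Z$. The algebraic
identities of a model pass to the limit. So does admissibility, the Taylor coefficients in
\eqref{eq:planted} being continuous by \eqref{eq:coeff}. Fatou's lemma now gives the first
claim. The third claim follows because \eqref{eq:final} allows two different mollifiers.

Finally, let $K$ and $\bar K$ lie in a bounded subset of $\cA^\cO$. Replace $K$ by $\bar K$
one edge at a time. By multilinearity, the first bound in \eqref{eq:final} and the linearity
of the map in Lemma~\ref{lem:right},
\[
  \sup_\eps\big\|[\Pi^\eps-\bar\Pi^\eps]_{\cB;\fK,\Lambda}\big\|_p\lesssim\|K-\bar K\|_{\cA^\cO}.
\]
Lemma~\ref{lem:Gamma} and H\"older's inequality give the same bound for
$\Gamma^\eps-\bar\Gamma^\eps$. Letting $\eps\to0$ proves the second claim.
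\end{proof}

\end{document}
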